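# A short proof of Kuhlmann's characterization of defectless fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhlmann proved that a valued field of characteristic $p>0$ is henselian and defectless if and only if it is separable-algebraically maximal and inseparably defectless. We give a short, elementary proof, valid for arbitrary rank and arbitrary degree of imperfection. The new ingredient is an approximation inequality for Artin–Schreier roots, obtained by solving $n$ homogeneous linear equations in $n+1$ unknowns.

## 1. Introduction

Let $K$ be a field with a Krull valuation. Every finite extension $L|K$ satisfies $[L:K]\ge\sum_i e_if_i$. The sum runs over the extensions of the valuation to $L$, and $e_i,f_i$ are their ramification indices and residue degrees. The field $K$ is

- *defectless* if equality holds for every finite $L|K$;
- *inseparably defectless* if equality holds for every finite purely inseparable $L|K$.

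An extension is *immediate* if it changes neither the value group nor the residue field. The field $K$ is *algebraically maximal* (respectively, *separable-algebraically maximal*) if it has no proper immediate algebraic (respectively, separable algebraic) extension.

**Theorem** (Kuhlmann [K1, Theorem 1.2]). *A valued field of characteristic $p>0$ is henselian and defectless if and only if it is separable-algebraically maximal and inseparably defectless.*

### Previous work

The theorem was inspired by the thesis of Delon [D], who showed that algebraic maximality alone does not imply defectlessness. The difficulty is that algebraic maximality need not pass to finite extensions, even defectless ones. See [K3] for Delon's example and recent variants.

The simplest earlier proof known to me is the original one in [K1], with the correction of one of its lemmas in [K2]. Later work such as [KR] quotes the theorem from there. That proof has four parts.

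1. Ramification theory reduces the problem to towers of Artin–Schreier extensions. This uses the invariance of the defect under tame base change [K1, §2.1].
2. Artin–Schreier defect extensions are classified as dependent or independent, by means of idempotent cuts in the divisible hull of the value group [K1, §§2.3, 4.1].
3. Dependent extensions are excluded by showing that every finite extension of an inseparably defectless field is inseparably defectless. This uses ramification theory again, and a descent result for independent extensions [K1, §4.5].
4. Independent extensions are excluded by coarsening the valuation, passing to a maximal immediate extension for each coarsening, and controlling relative algebraic closures in composita [K1, §4.4], [K2].

### What is new

The theorem is Kuhlmann's, and the contribution of this note is the proof. Its main step is the following inequality (Proposition 4), which I believe to be new.

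> Let $K$ be algebraically maximal of characteristic $p$, let $E|K$ be defectless of degree $n$, and let $\theta\notin E$ satisfy $\theta^p-\theta\in E$. Then there is $s\in E$ such that
> $$|\theta-s|\le|\theta-c|^{p^n}\qquad\text{for all }c\in E.$$

This replaces part 4. Part 3 is replaced by a direct Frobenius argument (Lemma 3), which suffices because only *defectless* extensions of $K$ need to be considered. From part 2 we keep a single algebraic identity. Part 1 is replaced by the usual Sylow argument.

The resulting proof takes place entirely in the algebraic closure of $K$, with one valuation. It uses no classification of defect extensions, cuts, pseudo-Cauchy sequences, coarsenings, maximal immediate extensions or ramification fields. No result of [K1] is assumed.

## 2. Conventions and standard facts

We write valuations multiplicatively, so that $|x+y|\le\max(|x|,|y|)$. The nonzero values lie in an **arbitrary** ordered abelian group. In this notation, $L|F$ is immediate exactly when for each $x\in L^\times$ there is $b\in F$ with $|x-b|<|x|$.

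Besides finite Galois theory, we use three textbook facts (see [EP, Chapters 3 and 5] and [ZS, Chapter VI]).

**(F1)** The henselization is an immediate separable algebraic extension. The valuation of a henselian field extends uniquely to its algebraic closure, so conjugate elements have the same value.

**(F2)** For a finite extension $L|F$ of henselian fields of characteristic $p$, the *defect* $d(L|F)=[L:F]/ef$ is at least $1$ and is multiplicative in towers. By Ostrowski's lemma it is a power of $p$. We call $L|F$ *defectless* if $d(L|F)=1$.

**(F3)** Such an extension is defectless if and only if it has an *orthogonal basis*, that is, a basis $u_1,\dots,u_n$ with
$$\Big|\sum_i t_iu_i\Big|=\max_i|t_iu_i|\qquad\text{for all }t_i\in F.$$
In that case the basis can be chosen to contain $1$.

We recall the reason for (F3). Take $e$ elements whose values represent the cosets of $|F^\times|$ in $|L^\times|$, and $f$ units lifting a basis of the residue extension, with $1$ in both lists. Their $ef$ products are orthogonal. Conversely, consider the members of an orthogonal basis whose values lie in one coset. After scaling by $F^\times$ and dividing by one of them, they become units with linearly independent residues. So there are at most $f$ of them, and $n\le ef$.

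Section 6 proves directly the two cases of Ostrowski's lemma that we need.

**In Sections 3 and 4, $K$ is henselian of characteristic $p>0$, and all fields lie in a fixed algebraic closure $\tilde K$.**

## 3. Nearest points

Let $\beta\in\tilde K$ and $S\subseteq\tilde K$. A *nearest point* of $\beta$ in $S$ is an element $b\in S$ with $|\beta-b|\le|\beta-c|$ for all $c\in S$. By the ultrametric inequality, it satisfies
$$|b-c|\le|\beta-c|\qquad\text{for all }c\in S.\tag{1}$$

**Lemma 1.** *If $\beta$ has a nearest point in a field $F$ and $\alpha$ has none, then $|\alpha-c|<|\alpha-\beta|$ for some $c\in F$.*

*Proof.* Let $b$ be a nearest point of $\beta$. Choose $c\in F$ with $|\alpha-c|<|\alpha-b|$. By (1),
$$|\alpha-c|<|\alpha-b|=|b-c|\le|\beta-c|.$$
Hence $|\alpha-\beta|=|\beta-c|>|\alpha-c|$. ∎

The next lemma is a known consequence of Kaplansky's theory [Ka]; compare [K1, §2.3]. Here is a direct proof.

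**Lemma 2.** *If $K$ is algebraically maximal, then every element of $\tilde K$ has a nearest point in $K$.*

*Proof.* Suppose that $\alpha$ is a counterexample of least degree $m$ over $K$. Then $\alpha\notin K$. Any nonzero element of $K(\alpha)$ has the form $g(\alpha)$ with $g\in K[X]$ and $\deg g<m$. The roots $\beta_j$ of $g$, listed with multiplicity, have degree less than $m$, so they have nearest points in $K$. By Lemma 1 there is $c\in K$ with $|\alpha-c|<|\alpha-\beta_j|$ for all $j$. Since
$$\frac{g(c)}{g(\alpha)}=\prod_j\Big(1+\frac{c-\alpha}{\alpha-\beta_j}\Big),$$
we get $|g(\alpha)-g(c)|<|g(\alpha)|$, with $g(c)\in K$. Thus $K(\alpha)|K$ is immediate, a contradiction. ∎

**Lemma 3.** *If $K$ is inseparably defectless and $E|K$ is finite and defectless, then every $\beta\in E^{1/p}$ has a nearest point in $E$.*

*Proof.* Let $u_1,\dots,u_n$ be an orthogonal basis of $E|K$. The elements $w_i=u_i^{1/p}$ form an orthogonal basis of $E^{1/p}|K^{1/p}$. Let $K'\subseteq K^{1/p}$ be the finite extension of $K$ generated by the coordinates, in this basis, of $1$, of $\beta$, and of all products $w_iw_j$.

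Then $E'=\bigoplus_i K'w_i$ is a subring of $\tilde K$ of finite dimension over $K'$, hence a field. It contains $K$, $\beta$ and all $u_i=w_i^p$, so
$$K\subseteq E\subseteq E(\beta)\subseteq E'.$$
We have $d(E'|K')=1$ by (F3), and $d(K'|K)=1$ by hypothesis. By (F2), $d(E'|K)=1$, and therefore $d(E(\beta)|E)=1$.

Expand $\beta$ in an orthogonal basis of $E(\beta)|E$ that contains $1$. The coefficient of $1$ is a nearest point of $\beta$ in $E$. ∎

## 4. Artin–Schreier roots

In this section, $E|K$ is a defectless extension of finite degree $n$, and
$$\theta\in\tilde K\setminus E,\qquad a=\theta^p-\theta\in E.$$
The polynomial $X^p-X-a$ is then irreducible over $E$. For $c\in E$, the elements $\theta-c$ and $\theta-c+1$ are therefore conjugate, and have the same value. Hence
$$|\theta-c|\ge1\qquad\text{for all }c\in E.\tag{2}$$

**Proposition 4.** *If $K$ is algebraically maximal, there is $s\in E$ such that*
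$$|\theta-s|\le|\theta-c|^{p^n}\qquad\text{for all }c\in E.$$

The idea is that each coordinate of a good approximation $c$ lies close to a root of a one-variable polynomial that does not depend on $c$. Lemma 2 applies to those finitely many roots.

*Proof.* Put $q=p^n$ and $a_k=\theta^{p^k}-\theta=\sum_{0\le j<k}a^{p^j}\in E$. Let $u_1,\dots,u_n$ be an orthogonal basis of $E|K$, and let $\pi_i:E\to Ku_i$ be the coordinate projections. They are $K$-linear and satisfy $|\pi_i(x)|\le|x|$. In Steps 1 and 2 we fix $i$ and write $\pi=\pi_i$.

*Step 1: the polynomial.* Consider the $n+1$ maps
$$\varphi_k:E\to E,\qquad \varphi_k(x)=\big(\pi(x^{p^k})\big)^{p^{n-k}}\qquad(0\le k\le n).$$
Each is additive and satisfies $\varphi_k(tx)=t^q\varphi_k(x)$ for $t\in K$. The $n$ linear equations $\sum_k b_k\varphi_k(u_j)=0$, for $1\le j\le n$, have a nonzero solution $(b_0,\dots,b_n)\in E^{n+1}$. Scale it so that $\max_k|b_k|=1$. Then
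$$\sum_{k=0}^n b_k\varphi_k(x)=0\qquad\text{for all }x\in E.\tag{3}$$
Define the nonconstant polynomial
$$h(X)=\sum_{k=0}^n b_k\big(X+\pi(a_k)\big)^{p^{n-k}}.$$
Each root $\alpha$ of $h$ has a nearest point in $Ku_i$, by Lemma 2 applied to $\alpha/u_i$. Choose one for each root. These points form a finite nonempty set $S_i\subseteq Ku_i$.

*Step 2: the estimate.* Let $c\in E$ and put $r=|\theta-c|$. By (2), $r\ge1$, so the element
$$c+a_k-c^{p^k}=(\theta-c)^{p^k}-(\theta-c)$$
has value at most $r^{p^k}$. Subtracting (3), with $x=c$, from $h(\pi(c))$ gives
$$h(\pi(c))=\sum_{k=0}^n b_k\big(\pi(c+a_k-c^{p^k})\big)^{p^{n-k}}.$$
Therefore $|h(\pi(c))|\le r^q$.

We claim that the polynomial
$$h(\pi(c)+Y)=h(\pi(c))+\sum_{k=0}^n b_kY^{p^{n-k}}$$
has a root of value at most $r^q$. Otherwise it equals $h(\pi(c))\prod_j(1-Y/y_j)$ with all $|y_j|>r^q$. For every $m\ge1$, its coefficient of $Y^m$ then has value less than $r^q\,r^{-qm}\le1$. This contradicts $\max_k|b_k|=1$.

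So $h$ has a root $\alpha$ with $|\alpha-\pi(c)|\le r^q$. Since $\pi(c)\in Ku_i$, inequality (1) shows that the chosen nearest point $s_i\in S_i$ of $\alpha$ satisfies
$$|s_i-\pi_i(c)|\le r^q.\tag{4}$$

*Step 3: conclusion.* The set $S=S_1+\dots+S_n\subseteq E$ is finite and does not depend on $c$. Let $s$ be a nearest point of $\theta$ in $S$. Given $c=\sum_i\pi_i(c)\in E$, put $r=|\theta-c|$ and choose $s_1,\dots,s_n$ as in (4). Then
$$|\theta-s|\le\Big|\theta-\sum_i s_i\Big|=\Big|(\theta-c)+\sum_i\big(\pi_i(c)-s_i\big)\Big|\le\max(r,r^q)=r^q.\qquad∎$$

**Corollary 5.** *If $K$ is algebraically maximal and inseparably defectless, then $\theta$ has a nearest point in $E$, and $E(\theta)|E$ is defectless.*

*Proof.* Suppose that $\theta$ has no nearest point in $E$. For $c\in E$, put $\beta=(a+c)^{1/p}$. Then
$$(\theta-\beta)^p=\theta-c.\tag{5}$$
By Lemma 3, $\beta$ has a nearest point in $E$. By Lemma 1 there is $c'\in E$ with $|\theta-c'|<|\theta-\beta|$, that is,
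$$|\theta-c'|^p<|\theta-c|.$$
Apply this step $n$ times, starting from the element $s$ of Proposition 4. We obtain $c\in E$ with $|\theta-c|^{p^n}<|\theta-s|$, which contradicts that proposition.

So $\theta$ has a nearest point $c_0\in E$. No $b\in E$ satisfies $|(\theta-c_0)-b|<|\theta-c_0|$, so $E(\theta)|E$ is not immediate. Its degree is $p$, so its defect is less than $p$. By (F2) the defect is $1$. ∎

## 5. Proof of the theorem

Suppose that $K$ is henselian and defectless. Then it is inseparably defectless. Every finite immediate extension has degree $ef=1$, so $K$ is also separable-algebraically maximal.

Conversely, suppose that $K$ is separable-algebraically maximal and inseparably defectless. By (F1) it is henselian. It is also algebraically maximal. Indeed, an immediate algebraic extension has trivial separable part, so it is purely inseparable, and then each of its finite subextensions has degree $ef=1$.

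By (F2), it suffices to show that every finite normal extension $N|K$ is defectless. Let $G=\operatorname{Aut}(N|K)$, let $P$ be a Sylow $p$-subgroup of $G$, and consider the fixed fields
$$K\subseteq N^G\subseteq N^P\subseteq N.$$
The extension $N^G|K$ is purely inseparable, so it is defectless by hypothesis. The extension $N^P|N^G$ has degree prime to $p$, so it is defectless by (F2). Hence $N^P|K$ is defectless.

Since $P$ is a $p$-group, there is a tower
$$N^P=E_0\subset E_1\subset\dots\subset E_m=N$$
of cyclic extensions of degree $p$. By Artin–Schreier theory, $E_{j+1}=E_j(\theta_j)$ with $\theta_j^p-\theta_j\in E_j$. If $E_j|K$ is defectless, then so is $E_{j+1}|E_j$ by Corollary 5, and hence so is $E_{j+1}|K$. By induction, $N|K$ is defectless. ∎

## 6. Remark: Ostrowski's lemma can be avoided

The proof is complete. Ostrowski's lemma is usually derived from ramification theory, however, so we record direct arguments for the two places where it was used.

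**Degree prime to $p$.** Let $F$ be henselian of characteristic $p$, and let $m=[L:F]$ be prime to $p$. The map $\tau=m^{-1}\operatorname{Tr}_{L|F}$ satisfies $\tau(1)=1$, and $|\tau(x)|\le|x|$ by (F1).

Let $V\subseteq L$ be an $F$-subspace and let $0\ne u\in V$. Then $\rho(x)=u\,\tau(x/u)$ projects $V$ onto $Fu$, and $|\rho(x)|\le|x|$. Hence $|x|=\max(|\rho(x)|,|x-\rho(x)|)$ for $x\in V$. So $u$, together with an orthogonal basis of $\ker\rho$, is an orthogonal basis of $V$. By induction on the dimension, $L|F$ has an orthogonal basis, and it is defectless by (F3).

**The last step of Corollary 5.** Replacing $\theta$ by $\theta-c_0$, we may assume that $0$ is a nearest point of $\theta$ in $E$. Then, whenever $b\in E$ and $|b|=|\theta|$, the residue of $\theta/b$ lies outside the residue field of $E$. By (2) there are two cases.

- If $|\theta|=1$, the residue of $\theta$ is a root of $X^p-X-\bar a$ outside the residue field of $E$. So $f=p$.
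- If $|\theta|>1$, then $|\theta^p-a|<|\theta|^p=|a|$. If $|\theta|\notin|E^\times|$, this gives $e=p$. If $|\theta|=|b|$ with $b\in E$, the residue of $\theta/b$ is a $p$-th root of the residue of $a/b^p$, so $f=p$.

Thus the only valuation theory needed, beyond the definitions, is (F1) and the elementary count behind $ef\le[L:F]$ and (F3).

## Sources of ideas

The strategy of climbing an Artin–Schreier tower through defectless extensions is Kuhlmann's. So is identity (5), which occurs in the proof of [K1, Proposition 4.2]. The dimension count in Step 1 of Proposition 4 is modelled on Ore's classical way of producing additive polynomials from linear dependences among Frobenius powers [O]. The use of orthogonal bases to study defectless fields is standard; see [BGR] for rank one and [E] for arbitrary rank.
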